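\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sn}{\mathsf{n}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[Global Strichartz estimates for the Maxwell system]{Global Strichartz estimates for the Maxwell system under an optimal decay condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

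\begin{document}

\begin{abstract}
We prove global Strichartz estimates for the Maxwell system in every non-trapping isotropic medium whose permittivity and permeability are bounded, uniformly positive, and have second derivatives of size $o(|x|^{-2})$. The coefficients need not converge at infinity, and no summability condition is imposed. The estimates can fail if $o$ is replaced by $O$. The proof combines commutator estimates with a dispersive bound for outgoing waves, which shows that different dyadic scales are almost orthogonal.
\end{abstract}

\maketitle

\section{Introduction}

We study the dispersion of solutions to the \emph{Maxwell system}
\begin{equation}\label{eq:maxw}
\bD_t=\nabla\times\bH-\bJ,\qquad \bB_t=-\nabla\times\bE,\qquad \nabla\cdot\bD=\nabla\cdot\bB=0
\end{equation}
on $\R_t\times\R^3_x$, with the material laws
\begin{equation}\label{eq:laws}
\bD=\epsilon(x)\bE,\qquad \bB=\mu(x)\bH .
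\end{equation}
The data $\bD_0,\bB_0$ and the current $\bJ$ are divergence free. Our main interest is the \emph{isotropic} case, in which $\epsilon$ and $\mu$ are positive scalars. The proofs apply equally to symmetric positive definite matrices which are \emph{proportional}, meaning that $\epsilon=\varsigma^2\mu$ for a scalar function $\varsigma>0$. Light rays are then the geodesics of the \emph{optical metric} $g$, whose inverse is
\begin{equation}\label{eq:metric}
(g^{jk})=\sn/\det\sn,\qquad \sn=\varsigma\mu .
\end{equation}
For scalar coefficients this is $g=\epsilon\mu\,dx^2$. We say that $g$ is \emph{non-trapping} if no nonconstant geodesic stays in a bounded set for all $t\ge0$.

For constant coefficients the fields solve wave equations. They therefore satisfy \emph{Strichartz estimates} in $L^pL^q=L^p(\R;L^q(\R^3))$ for all \emph{wave admissible} couples
\[
\tfrac1p+\tfrac1q=\tfrac12,\qquad 2<p\le\infty,
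\]
see \cite{KT98}. For scalar wave equations with $C^{1,1}$ coefficients these estimates persist locally in time \cite{Sm98,Ta02}. Global estimates for compactly supported non-trapping perturbations were obtained in \cite{SS00,Bu03}. Metcalfe and Tataru \cite{MT12}, building on \cite{Ta08}, deduced them from local energy decay under the long range condition
\begin{equation}\label{eq:MT}
\sum_{j\ge0}\ \sup_{|x|\sim2^j}\big(|g-I|+|x||\nabla g|+|x|^2|\nabla^2g|\big)<\infty .
\end{equation}
Local energy decay in this class is established in \cite{MST20}. For coefficients with a special product structure see \cite{FM26}.

Local in time estimates for the Maxwell system can be found in \cite{DS12,Sc21,SS22}. To our knowledge, the only global result for variable coefficients is due to D'Ancona and Schnaubelt \cite{DS22}. They treat scalar $\epsilon,\mu$ with
\begin{equation}\label{eq:DS}
|\epsilon-1|\lesssim\bra{x}^{-2-\delta},\qquad |\nabla\epsilon|\lesssim\bra{x}^{-\frac32-\delta},\qquad |\nabla^2\epsilon|\lesssim\bra{x}^{-\frac52-\delta},
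\end{equation}
and the same bounds for $\mu$, under a repulsivity condition on the radial derivative of $\epsilon\mu$. We replace repulsivity by geometric non-trapping, and \eqref{eq:DS} by one condition which is also weaker than \eqref{eq:MT}. Below $D=-i\nabla$, $D_{t,x}$ is the space-time gradient, and $B_R=\{|x|\le R\}$.

\begin{theorem}\label{the:main}
Let $\epsilon,\mu\in W^{2,\infty}(\R^3)$ be uniformly positive scalar functions, or uniformly positive proportional symmetric matrices. Assume that
\begin{enumerate}
\item the optical metric is non-trapping,
\item $|x|^2(|\nabla^2\epsilon|+|\nabla^2\mu|)\to0$ as $|x|\to\infty$.
\end{enumerate}
Let $(p,q)$ and $(r,s)$ be wave admissible and $|\sigma|\le1$. Then the solutions of \eqref{eq:maxw} and \eqref{eq:laws} satisfy
\begin{equation}\label{eq:main}
\||D|^{\sigma-\frac2p}(\bD,\bB)\|_{L^pL^q}\lesssim\||D|^\sigma(\bD_0,\bB_0)\|_{L^2}+\||D|^{\sigma+\frac2r}\bJ\|_{L^{r'}L^{s'}},
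\end{equation}
as well as
\begin{align}
\||D|^{-\frac2p}D_{t,x}\bD\|_{L^pL^q}&\lesssim\|\nabla(\bD_0,\bB_0)\|_{L^2}+\|\bJ(0)\|_{L^2}+\||D|^{\frac2r}\bJ_t\|_{L^{r'}L^{s'}},\label{eq:mainD}\\
\||D|^{-\frac2p}D_{t,x}\bB\|_{L^pL^q}&\lesssim\|\nabla(\bD_0,\bB_0)\|_{L^2}+\||D|^{\frac2r}\nabla\bJ\|_{L^{r'}L^{s'}}.\label{eq:mainB}
\end{align}
The same bounds hold for $\bE$ in place of $\bD$ and $\bH$ in place of $\bB$.
\end{theorem}

Condition (2) cannot be relaxed to boundedness, however fast the coefficients and their gradients decay.

\begin{theorem}\label{the:sharp}
For every $\delta>0$ there is a smooth scalar $\epsilon\ge1/2$ with
\[
|\epsilon-1|+|\nabla\epsilon|\le\delta e^{-|x|},\qquad |\nabla^2\epsilon|\lesssim\bra{x}^{-2},
\]
such that the medium $(\epsilon,1)$ is non-trapping and \eqref{eq:main}, with $\bJ=0$, fails for every wave admissible couple with $p<\infty$ and every $|\sigma|\le1$.
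\end{theorem}

Some comments are in order. Estimates \eqref{eq:mainD} and \eqref{eq:mainB} are those of \cite[Theorem 1.1]{DS22}. The repulsivity condition is used in that paper in a form which gives $\bra{x}\partial_r(\epsilon\mu)\ge-\frac14\epsilon\mu$, and we read it in this way.\footnote{See (4.2) in the arXiv version of \cite{DS22}. The factor $(1-2^{-\delta})^{-1}$ in the statement of the main theorem there appears to be a misprint for its reciprocal.} It makes $x\cdot\xi$ grow linearly along every ray, and so it implies (1). Theorem \ref{the:main} also covers media without a limit at infinity, such as $\mu=1$ and $\epsilon=2+\frac1{10}\sin\log\log(10+|x|^2)$. Its proof gives global Strichartz estimates for $\partial_t^2-\Delta_g$ without \eqref{eq:MT}, see Remark \ref{rem:scalar}. This seems to be new even for smooth metrics.

We do not treat non-proportional matrices, for which the dispersion can be weaker already with constant coefficients \cite{Li91,SS22}. Nor do we claim that (1) is necessary, since hyperbolic trapping is compatible with Strichartz estimates for scalar equations \cite{BGH10,MMTT10}.

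The proof of Theorem \ref{the:main} is completed in Section \ref{sec:stri}. In Section \ref{sec:op} we embed \eqref{eq:maxw} into an elliptic selfadjoint system, following \cite{Pi84,KLS06}. Section \ref{sec:wp} develops a wave packet calculus in the spirit of \cite{Sm98,Ta02,Ta08}. In Section \ref{sec:smoo} we prove smoothing estimates by Mourre's method \cite{Mo81}, which needs no summability. We use rescaling at low frequencies, as in \cite{BH10,Bo11}, and an escape function at high frequencies, as in \cite{GM88}.

Smoothing and local Strichartz estimates control the solution on each annulus $|x|\sim R$. The main difficulty is to add up these bounds. A parametrix makes an error of relative size $o(1)$ on each annulus, and without \eqref{eq:MT} these errors are not summable. In Section \ref{sec:disp} we therefore work with the exact flow and divide time into blocks $[\tau,L\tau]$, with $L$ large. We measure the wave packet transform of the solution by its integrals over nearly horizontal graphs in phase space. Norms of this kind come from hyperbolic dynamics, see e.g.\ \cite{DL08}. The main part of each block increases this norm by a factor which does not depend on $L$, and the tails are handled by interpolation with $L^2$. The result is an $L^{q'}\to L^q$ estimate, for $q$ near $2$, which loses only a small power of the ratio of the scales. This suffices to make different annuli almost orthogonal.

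\section{The extended Maxwell operator}\label{sec:op}

Norms and scalar products without a subscript are those of $L^2$, or the corresponding operator norms. We write $\dot H^\sigma_r=|D|^{-\sigma}L^r$ and sum over repeated indices.

Fix $\Lambda\ge1$. A \emph{medium} is a pair $m=(\varsigma,\sn)\in W^{2,\infty}$, consisting of a scalar and a real symmetric matrix, both between $\Lambda^{-1}$ and $\Lambda$, such that
\[
\omega(x)=|x||\nabla m(x)|+|x|^2|\nabla^2m(x)|
\]
is bounded. We set $\epsilon=\varsigma\sn$ and $\mu=\varsigma^{-1}\sn$. A medium is called
\begin{itemize}
\item \emph{slowly varying} if $\omega(x)\to0$ as $|x|\to\infty$,
\item \emph{$\eta$-flat} if $\omega\le\eta$,
\item \emph{$(\tau,\eta)$-regular}, where $\tau\ge1$, if $\tau|\nabla m|+\tau^2|\nabla^2m|\le\eta$.
\end{itemize}
The coefficients in Theorem \ref{the:main} define a slowly varying medium. Indeed, (2) and boundedness give $\nabla\epsilon,\nabla\mu\to0$ by Taylor's formula. Integrating (2) from infinity then gives $|\nabla\epsilon|+|\nabla\mu|=o(|x|^{-1})$.

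We identify differential forms on $\R^3$ with $\mathbb C^8$-valued functions, so that
\[
d(f,E,B,h)=(0,\nabla f,\nabla\times E,\nabla\cdot B).
\]
The matrix
\[
W=\operatorname{diag}(\varsigma\det\sn,\ \epsilon,\ \mu^{-1},\ \varsigma/\det\sn)
\]
represents the scalar product induced on forms by the metric \eqref{eq:metric}, multiplied by $\varsigma\sqrt{\det g}=\varsigma\det\sn$. Let $d^*$ be the adjoint of $d$ in $L^2(W\,dx)$ and put
\begin{equation}\label{eq:M}
M=iW^{1/2}(d^*-d)W^{-1/2}=\gamma^k(x)D_k+V(x).
\end{equation}
The Hermitian matrices $\gamma^k$ are smooth functions of $m$, and $V$ is linear in $\nabla m$ with coefficients smooth in $m$. The symbol $\gamma(x,\xi)=\gamma^k(x)\xi_k$ is conjugate to the sum of exterior and interior multiplication by $\xi$. Hence
\[
\gamma^2=a^2I,\qquad a(x,\xi)=(g^{jk}(x)\xi_j\xi_k)^{1/2},
\]
and
\begin{equation}\label{eq:M2}
|M^2u-g^{jk}D_jD_ku|\lesssim|\nabla m||\nabla u|+(|\nabla^2m|+|\nabla m|^2)|u|.
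\end{equation}
Thus $M$ is selfadjoint on $H^1$. The group $U(t)=e^{-itM}$ has a propagation speed bounded in terms of $\Lambda$. If the fields solve \eqref{eq:maxw} and \eqref{eq:laws}, then
\begin{equation}\label{eq:embed}
u=W^{1/2}(0,\bE,\bB,0)\quad\text{solves}\quad \partial_tu+iMu=-W^{1/2}(0,\epsilon^{-1}\bJ,0,0).
\end{equation}
The matrix $\mathcal P=\operatorname{diag}(1,-I,I,-1)$ anticommutes with $M$, and the antilinear map $u\mapsto\mathcal P\bar u$ commutes with $M$.

We use two operations on media. The \emph{rescaled} medium $m(\cdot/\lambda)$ has an operator $M_\lambda$ which is conjugate to $M/\lambda$ by a unitary dilation. Rescaling preserves $\eta$-flatness. For the second operation, fix a cutoff $0\le\chi\le1$ which vanishes on $B_{1/2}$ and equals $1$ outside $B_1$. The \emph{flattened} medium
\[
m^\rho=m(\rho e_1)+\chi(x/\rho)\big(m-m(\rho e_1)\big)
\]
agrees with $m$ for $|x|\ge\rho$. If $\omega\le\eta$ for $|x|\ge\rho/2$, then $m^\rho$ is $C\eta$-flat and satisfies $\rho|\nabla m^\rho|+\rho^2|\nabla^2m^\rho|\le C\eta$. Let $M^\rho$ be its operator. For any real cutoff $\chi$ vanishing on $B_\rho$ with $|\nabla\chi|\lesssim\rho^{-1}$, we have
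\begin{equation}\label{eq:flat}
M\chi-\chi M^\rho=M^\rho\chi-\chi M=-i\gamma^k\partial_k\chi,\qquad
\|\varphi(M)\chi-\chi\varphi(M^\rho)\|\lesssim\rho^{-1}
\end{equation}
for $\varphi\in C_c^\infty(\R)$. The last bound follows from Duhamel's formula and Fourier inversion.

\begin{lemma}\label{lem:mult}
If $|x|^j|\nabla^jh|\lesssim1$ for $j\le2$, then multiplication by $h$ is bounded on $\dot H^\sigma_r$ whenever $1<r<\infty$, $|\sigma|\le2$ and $-3/r'<\sigma<3/r$.
\end{lemma}

\begin{proof}
The claim is trivial for $\sigma=0$. For $\sigma=2$ and $1<r<3/2$ it follows from the inequalities of Hardy and Rellich. Complex interpolation and duality give the other cases.
\end{proof}

For wave admissible $(p,q)$, the lemma applies to $\dot H_q^{\sigma-2/p}$ and to its dual for all $|\sigma|\le1$. By \eqref{eq:M}, it shows that
\begin{equation}\label{eq:Mbdd}
M:\dot H_q^{\sigma-2/p}\to\dot H_q^{\sigma-1-2/p}\quad\text{is bounded for }\sigma=0,1.
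\end{equation}

\begin{lemma}\label{lem:ell}
Let $1<r<3$. The map $M:\dot H^1_r\to L^r$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item[(i)] The medium is $\eta$-flat with $\eta\le\eta(r,\Lambda)$. The bounds then depend only on $r$ and $\Lambda$.
\item[(ii)] The medium is slowly varying. In this case, for wave admissible $(p,q)$,
\begin{equation}\label{eq:riesz}
\|u\|_{\dot H_q^{1-2/p}}\lesssim\|Mu\|_{\dot H_q^{-2/p}},\qquad u\in\dot H^1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a partition of unity $\chi_j(x)=\chi(K^{-1}\log|x|-j)$, $j\in\mathbb Z$, with $K\ge1$. On the support of $\chi_j$ the medium is within $CK\eta$ of a constant one. If $K\eta$ is small, the Calder\'on--Zygmund and Hardy inequalities give $\|\nabla(\chi_ju)\|_{L^r}\lesssim\|M(\chi_ju)\|_{L^r}$. Summing the $r$-th powers, we get
\[
\|\nabla u\|_{L^r}\lesssim\|Mu\|_{L^r}+K^{-1}\||x|^{-1}u\|_{L^r}.
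\]
The last term is absorbed for large $K$. Now join $m$ linearly to a constant medium and apply the method of continuity. The same argument works for $\dot H^1_r\cap\dot H^1_{r_1}\to L^r\cap L^{r_1}$ if $\eta$ is small in terms of both exponents.

(ii) Let $u\in\dot H^1_r$, and suppose that $Mu$ is bounded with compact support. We claim that $u\in\dot H^1_{r_1}$ for every $r_1\in(1,3)$. Locally this follows from elliptic regularity, which also shows that $u$ is locally bounded. Near infinity we apply (i) to $M^\rho$ and $\chi u$, with $\rho$ large and $\chi$ as in \eqref{eq:flat}, equal to $1$ near infinity.

If $Mu=0$, the exponents $r_1=6/5$ and $r_1=2$ give $u\in H^1$. The ranges of $d$ and $d^*$ are orthogonal, so $w=W^{-1/2}u$ satisfies $dw=d^*w=0$. By the Fourier transform, a closed $L^2$ form is a limit of exact forms. These are orthogonal to $w$ in $L^2(W\,dx)$, and hence $w=0$.

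From (i) and interior estimates we also have $\|\nabla u\|_{L^r}\lesssim\|Mu\|_{L^r}+\|u\|_{L^r(B_R)}$ for some $R$. Injectivity and compactness remove the last term. The method of continuity then gives surjectivity, and the inverses for different $r$ agree by the claim above. By duality, $M^{-1}:\dot H^{-1}_r\to L^r$ is bounded for $3/2<r<\infty$. Interpolation gives $M^{-1}:\dot H_q^{-\beta}\to\dot H_q^{1-\beta}$ for $0\le\beta\le1$ and $\frac{1-\beta}3<\frac1q<1-\frac\beta3$. This includes $\beta=2/p$, for which $\frac1q=\frac{1-\beta}2$.
\end{proof}

\section{Wave packets}\label{sec:wp}

In this section the medium is $(\tau,\eta)$-regular. Constants may depend on $\Lambda$, on an upper bound for $\eta$, and on fixed cutoff functions. Dependence on a further parameter $L\ge1$ is shown by a subscript. Note that \eqref{eq:M2} gives $\|u\|_{H^1}\eqsim\|u\|+\|Mu\|$.

For $z=(x,\xi)\in\R^6$ we set $|z|_\tau=\tau^{-1/2}|x|+\tau^{1/2}|\xi|$ and
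\[
G^\tau_z(y)=(\pi\tau)^{-3/4}e^{i\xi\cdot(y-x)-|y-x|^2/(2\tau)},\qquad
\cT_\tau u(z)=(2\pi)^{-3/2}\int u\,\overline{G^\tau_z}\,dy.
\]
The map $\cT=\cT_\tau$ is an isometry from $L^2(\R^3)$ into $L^2(\R^6)$. We write $\Op(b)=\cT^*b\,\cT$. Plancherel's theorem for fixed $x$, respectively fixed $\xi$, gives
\begin{equation}\label{eq:inter}
\|\cT h-h(x)\cT\|\lesssim\tau^{1/2}\|\nabla h\|_{L^\infty},\qquad
\|\cT\psi(D)-\psi(\xi)\cT\|\lesssim\tau^{-1/2}\|\nabla\psi\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{lem:fc}
Let $\varphi\in C_c^\infty(\R)$ or $\varphi=(\cdot\pm i)^{-1}$, and let $\be\in\mathbb C^8$ be a unit vector. Then
\begin{equation}\label{eq:fc}
\|\bra\xi(\cT\varphi(M)-\varphi(\gamma)\cT)\|+\|\varphi(M)G^\tau_z\be-G^\tau_z\varphi(\gamma(z))\be\|\lesssim\tau^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:inter} we have $\|(\cT M-\gamma\cT)u\|\lesssim\tau^{-1/2}\|u\|_{H^1}$. Directly, $\|(M-\gamma(z))G^\tau_z\be\|\lesssim\tau^{-1/2}\bra\xi$. Moreover, $\bra\xi|(\gamma-\zeta)^{-1}|$ and $\|(M-\zeta)^{-1}\|_{L^2\to H^1}$ are $O(\bra\zeta/|\Im\zeta|)$. The resolvent identity gives the claim for $\varphi=(\cdot-\zeta)^{-1}$, with constant $O(\bra\zeta^2|\Im\zeta|^{-2})$. The Helffer--Sj\"ostrand formula gives the general case.
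\end{proof}

Let $\mathcal C$ be the set of real $\varphi\in C_c^\infty((\frac13,3))$ with $|\varphi|\le1$. Fix an annulus $\Omega=\{C_\Lambda^{-1}<|\xi|<C_\Lambda\}$ and a real $\psi_0\in C_c^\infty(\Omega)$ such that, for every medium, $\psi_0(\xi)=1$ whenever $a(x,\xi)\in[\frac13,3]$. Let $\tilde a=F(a)$, where $F\in C_c^\infty((0,\infty))$ is the identity on an interval containing in its interior all values of $a$ on $\R^3\times\overline\Omega$. We denote the Hamilton flow of $\tilde a$ by $\Phi_t(z)=z_t=(x_t,\xi_t)$. It preserves Lebesgue measure, and it is the geodesic flow if $\xi\in\Omega$.

Put $v=\partial_\xi\tilde a$, and let $C_0\ge1$ be a bound for $|\partial_\xi v|$ depending only on $\Lambda$. For two points $z,\bar z$, write $(\delta x_t,\delta\xi_t)=z_t-\bar z_t$. Derivatives of $\tilde a$ which contain $j\in\{1,2\}$ derivatives in $x$ are $O(\eta\tau^{-j})$. So Gronwall's inequality yields, for $|t|\le L\tau$,
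\begin{equation}\label{eq:flow}
\big|\delta x_t-\delta x_0-t(v(x,\xi)-v(x,\bar\xi))\big|+\tau|\delta\xi_t-\delta\xi_0|\lesssim_L\eta\,(|\delta x_0|+\tau|\delta\xi_0|).
\end{equation}
In particular, $\Phi_t$ is bi-Lipschitz for $|\cdot|_\tau$ with constant $C_L$.

For $\varphi\in\mathcal C$, $\tau\le\tau'\le L\tau$ and $|t|\le L\tau$, we study
\[
\cK=\cT_{\tau'}U(t)\varphi(M)\cT_\tau^* .
\]
This operator has norm at most $1$ and a continuous kernel with $|\cK(z',z)|\le1$. We first prove a version of Egorov's theorem.

\begin{proposition}\label{pro:egorov}
Let $b$ be a scalar function with $|b|\le1$ and $|b(z)-b(\bar z)|\le\ell|z-\bar z|_\tau$. Then
\[
\|b\,\cK-\cK\,(b\circ\Phi_t)\|\lesssim_L\ell^{1/6}.
\]
\end{proposition}

\begin{proof}
We may assume that $\ell$ is small in terms of $L$.

1) Let $|r(Y)|+|\nabla r(Y)|\le\bra Y^2$, $|\beta|\le1$ and $|\nabla\beta|\le\ell$. We claim that
\begin{equation}\label{eq:comm0}
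\|e^{-|Y|^2/4}[r,\beta(D_Y)]e^{-|Y|^2/4}\|\lesssim\ell^{1/6}.
\end{equation}
Cut off $r$ to $|Y|\lesssim1/\delta$ and mollify at scale $\delta$. The resulting function $r_\delta$ satisfies $e^{-|Y|^2/4}|r-r_\delta|\lesssim\delta$. By Cauchy--Schwarz, $\|\widehat{\nabla r_\delta}\|_{L^1}\lesssim\delta^{-3/2}\delta^{-7/2}$. Since $\|[e^{i\zeta\cdot Y},\beta(D_Y)]\|\le\ell|\zeta|$, the left side of \eqref{eq:comm0} is $O(\delta+\ell\delta^{-5})$. Take $\delta=\ell^{1/6}$.

2) With $G_x=G^\tau_{(x,0)}$ we have $\Op(b)=\int G_x\,b(x,D_y)\,G_x\,dx$. Hence $[D_k,\Op(b)]=-i\Op(\partial_{x_k}b)$. To commute with $\gamma^k$, expand
\[
\gamma^k(y)=\gamma^k(x)+\nabla\gamma^k(x)\cdot(y-x)+r_x(y)
\]
under the integral. The linear term contributes $i\Op(\nabla\gamma^k\cdot\partial_\xi b)$. In the variable $Y=(y-x)/\sqrt\tau$, estimate \eqref{eq:comm0} applies to a constant multiple of $\tau r_x$. By Cauchy--Schwarz in $x$, the remainder thus contributes $O(\ell^{1/6}/\tau)$. In the same way $[V,\Op(b)]=O(\ell^{1/6}/\tau)$.

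Let $\{\gamma,b\}=\partial_\xi\gamma\cdot\partial_xb-\partial_x\gamma\cdot\partial_\xi b$, which is $O(\ell\tau^{-1/2}\bra\xi)$. Using \eqref{eq:inter} to move $\gamma^k$ and $D_k$ inside $\Op$, we obtain
\begin{equation}\label{eq:comm1}
\|i[M,\Op(b)]-\Op(\{\gamma,b\})\|_{H^1\to L^2}\lesssim\ell^{1/6}/\tau.
\end{equation}
By the Helffer--Sj\"ostrand formula, it follows that $\Op(b)$ commutes up to $O(\ell^{1/6})$ with each $C_c^\infty$ function of $M$.

3) Take $\tilde\varphi\in\mathcal C$ with $\tilde\varphi\varphi=\varphi$, and put $b_s=b\circ\Phi_{t-s}$. These functions have Lipschitz constant $O_L(\ell)$, and $\partial_sb_s=-\{\tilde a,b_s\}$. Differentiating $\gamma^2=a^2$ shows that
\[
\tilde\varphi(\gamma)\{\gamma-\tilde aI,b_s\}\tilde\varphi(\gamma)=0 .
\]
Therefore \eqref{eq:comm1} and \eqref{eq:fc} give
\[
\Big\|\frac d{ds}\,\tilde\varphi(M)U(-s)\Op(b_s)U(s)\tilde\varphi(M)\Big\|\lesssim_L\ell^{1/6}/\tau .
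\]
Integrating in $s$ and commuting the spectral cutoffs by step 2), we arrive at
\[
\Op(b)U(t)\varphi(M)=U(t)\varphi(M)\Op(b\circ\Phi_t)+O_L(\ell^{1/6}).
\]
Finally, the kernel of $\cT_{\tau'}\cT_\tau^*$ is $O(e^{-c_L|z-z'|_\tau^2})$. Schur's test gives $b\cT_{\tau'}=\cT_{\tau'}\Op(b)+O_L(\ell)$, and likewise $\Op(b\circ\Phi_t)\cT_\tau^*=\cT_\tau^*(b\circ\Phi_t)+O_L(\ell)$.
\end{proof}

In the next result it is essential that the constant in the main term does not depend on $L$.

\begin{proposition}\label{pro:kernel}
Let $0\le t\le\tau'$. Put $Q=\partial_\xi^2\tilde a(z)$ and $y=x'-x_t-tQ(\xi'-\xi_t)$. Then
\begin{equation}\label{eq:kernel}
|\cK(z',z)|\le C\Big(\frac\tau{\tau'}\Big)^{3/4}\bra{\sqrt\tau(\xi'-\xi_t)}^{-4}\bra{y/\sqrt{\tau'}}^{-8}+C_L(\eta+\tau^{-1/2}).
\end{equation}
\end{proposition}

\begin{proof}
If $\varphi(\gamma(z))=0$, the claim follows from \eqref{eq:fc}. Otherwise $\tilde a=a$ near the trajectory $z_t$, and we use a Gaussian beam. Let $Y$ be the space variable minus $x_t$, and set
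\[
w(t)=e^{i\xi_t\cdot Y}f_t(Y),\qquad f_t=e^{-\frac i2tQD\cdot D}G^\tau_0 .
\]
Then $\|Y^\alpha D^\beta f_t\|\lesssim_L\tau^{(|\alpha|-|\beta|)/2}$. Below, $a$ and its derivatives are evaluated at $z_t$, and $\mathcal E$ denotes terms of $L^2$ norm $O_L((\eta+\tau^{-1/2})/\tau)$. With $D_t=-i\partial_t$ we have
\[
D_tw=-e^{i\xi_t\cdot Y}\mathcal Lf_t,\qquad \mathcal L=a+a_x\cdot Y+a_\xi\cdot D+\tfrac12QD\cdot D .
\]
Along the trajectory $a$ is constant, $\dot a_x=O(\eta\tau^{-2})$ and $\dot a_\xi=O(\eta\tau^{-1})$. Hence
\[
D_t^2w=e^{i\xi_t\cdot Y}\big(a^2+2a(a_x\cdot Y+a_\xi\cdot D)+(a_\xi\cdot D)^2+aQD\cdot D\big)f_t+\mathcal E .
\]
Since $a_\xi\otimes a_\xi+aQ=(g^{jk}(x_t))+O_L(\eta)$, Taylor's formula and \eqref{eq:M2} show that $(M^2-D_t^2)(w\be')=\mathcal E$ for bounded constant vectors $\be'$.

Given a unit vector $\be$, take $\be'=\varphi(\gamma(z))\be/(2a)$ and $u=(M-D_t)(w\be')$. Then
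\[
(D_t+M)u=\mathcal E,\qquad u(t)=w(t)(\gamma(z_t)+a)\be'+O_L(\tau^{-1/2}).
\]
By \eqref{eq:fc}, $u(0)=\varphi(M)G^\tau_z\be+O_L(\tau^{-1/2})$. Duhamel's formula now yields
\[
|\cK(z',z)|\le|(w(t),G^{\tau'}_{z'})|+C_L(\eta+\tau^{-1/2}).
\]
By Plancherel's theorem, the scalar product has modulus
\[
C\Big(\frac\tau{\tau'}\Big)^{3/4}\Big|\int e^{i\zeta\cdot y/\sqrt{\tau'}}\exp\Big(-\tfrac12\big|\sqrt\tau(\xi'-\xi_t)+\sqrt{\tau/\tau'}\,\zeta\big|^2-\tfrac12|\zeta|^2-\tfrac{it}{2\tau'}Q\zeta\cdot\zeta\Big)d\zeta\Big| .
\]
As $\tau,t\le\tau'$, integration by parts gives \eqref{eq:kernel}.
\end{proof}

\section{Smoothing estimates}\label{sec:smoo}

In this section $m$ is either $\eta$-flat with $\eta$ small in terms of $\Lambda$, or a rescaling of one fixed slowly varying medium. In both cases $\|\nabla u\|\eqsim\|Mu\|$ with uniform constants, by Lemma \ref{lem:ell}.

\subsection{Commutators}

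Let $A=\frac12(x\cdot D+D\cdot x)$. Commutators with $A$ are computed by differentiating the conjugation with the dilation group. We have
\begin{equation}\label{eq:Mprime}
M'=i[M,A]=(\gamma^k-x\cdot\nabla\gamma^k)D_k-x\cdot\nabla V,\qquad
|(M-M')u|\lesssim\omega\,(|\nabla u|+|x|^{-1}|u|).
\end{equation}
So $M':H^1\to L^2$ is bounded. The commutator $[M',A]$ is bounded from $H^1$ to $H^{-1}$, because
\[
(x\cdot\nabla)^2V=\nabla\cdot\big(x\,(x\cdot\nabla V)\big)-3x\cdot\nabla V
\]
and $|x|^2\nabla V$ is bounded. It follows that the resolvents of $M$ and the $C_c^\infty$ functions of $M$ have uniformly bounded first and second commutators with $A$.

The next lemma is a quantitative form of the results of \cite{Mo81,JP85}. We include the short proof to keep track of the constants.

\begin{lemma}\label{lem:mourre}
Let $S$ and $\tilde A$ be selfadjoint, with $S$ bounded. Assume that $S'=i[S,\tilde A]$ and $[S',\tilde A]$ have norm at most $K$, and that $S'+KS^2\ge1/K$. Then
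\[
\|\one{[-\nu,\nu]}(S)v\|^2\le C(K)\,\nu\,\|v\|(\|v\|+\|\tilde Av\|),\qquad \nu>0,\quad v\in D(\tilde A).
\]
\end{lemma}

\begin{proof}
Put $S_h=S-i\nu-ihS'$. We have $\|Sw\|\le\|S_hw\|+Kh\|w\|$. Taking the imaginary part of $(S_hw,w)$, we get for $0\le h\le h_0(K)$
\[
(\nu+\tfrac h{2K})\|w\|^2\le|(S_hw,w)|+2Kh\|S_hw\|^2,
\]
and the same for $S_h^*$. Thus $G=S_h^{-1}$ exists. With $Y(h)=|(Gv,v)|+\|v\|^2$, we obtain $\|Gv\|^2+\|G^*v\|^2\lesssim Y/h$, and hence $Y\lesssim\|v\|^2/h$. The identity
\[
\partial_hG=[G,\tilde A]-ihG[S',\tilde A]G
\]
gives $|Y'|\lesssim\|\tilde Av\|(Y/h)^{1/2}+Y$. Integrate from $h_0\|v\|/(\|v\|+\|\tilde Av\|)$ down to $0$. This yields $Y(0)\lesssim\|v\|(\|v\|+\|\tilde Av\|)$, and the spectral theorem concludes the proof.
\end{proof}

We apply the lemma to
\[
S=\tfrac12-N,\qquad N=(1+M^2)^{-1},\qquad \tilde A=A+T,
\]
where $T$ is bounded and selfadjoint. Let $f$ be supported in $B_R$ and put $v=Nf$. Then $\|v\|\lesssim\min\{1,R\}\|f\|$ by Hardy's inequality and duality, and $\|Av\|\lesssim(1+R)\|f\|$. So if the hypotheses of the lemma hold and $\|T\|\lesssim R$, then
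\begin{equation}\label{eq:density}
\|\one{[1-\nu,1+\nu]}(|M|)\one{B_R}\|^2\lesssim\nu R,\qquad 0<\nu\le\tfrac12 .
\end{equation}
For $T=0$ we compute
\begin{equation}\label{eq:Sprime}
S'=N(MM'+M'M)N=\tfrac12-2S^2-2\Re E,\qquad E=NM(M-M')N,
\end{equation}
and \eqref{eq:Mprime} gives
\begin{equation}\label{eq:E}
|(Ef,h)|\lesssim\|f\|\,\|\omega MNh\| .
\end{equation}
In particular, the lemma applies uniformly to all $\eta$-flat media if $\eta$ is small.

\subsection{Low frequencies}

We first exclude eigenvalues. The argument is a variant of those in \cite{FH82,KT06}.

\begin{lemma}\label{lem:eig}
For a slowly varying medium, $M$ has no eigenvalues.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ell} and rescaling, it suffices to consider $u\in H^1$ with $Mu=\pm u$. Then $u\in H^2_{loc}$, and for $P=-\partial_jg^{jk}\partial_k-1$ we have by \eqref{eq:M2}
\begin{equation}\label{eq:Pu}
|x||Pu|\le o(1)(|\nabla u|+|u|).
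\end{equation}
Here $o(1)$ refers to $|x|\to\infty$. Put $\varrho^2=g_{jk}(x)x^jx^k$, $X^j=\varrho g^{jk}\partial_k\varrho$ and $\vartheta=|\nabla\varrho|_g^2$. Then $\nabla X=I+o(1)$, $\vartheta=1+o(1)$ and $X\cdot\nabla\vartheta=o(1)$.

For $\alpha\ge1$, define a \emph{bounded} increasing function $\phi(\varrho)$ by
\[
\phi'=\alpha\varrho^{-1/2}\big(1+\varrho/(2\alpha^2)\big)^{-1}.
\]
It satisfies $|\varrho\phi''|\le\frac32\phi'$ and $-2\varrho\phi'\phi''\le1+\phi'^2$. Let $w\in H^2$ have compact support in $\{\varrho\ge R\}$, and put $v=e^\phi w$. Then
\[
e^\phi Pw=-\partial_jg^{jk}\partial_kv-Yv+2hX\cdot\nabla v+\nabla\cdot(hX)v,\qquad Y=1+\vartheta\phi'^2,\quad h=\phi'/\varrho .
\]
Uniformly in $\alpha$, we have $X\cdot\nabla Y\ge-(1+o(1))Y$ and $|\nabla\cdot(hX)|\lesssim h=o(1)Y$.

Take twice the real part of the scalar product with $X\cdot\nabla v+\frac34v$, and integrate by parts in the first two terms. They contribute
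\[
\int\big(\tfrac12+o(1)\big)|\nabla v|_g^2+\int\big((\tfrac32+o(1))Y+X\cdot\nabla Y\big)|v|^2 .
\]
The last two terms contribute at least $\int(4h|X\cdot\nabla v|^2-Ch|v||X\cdot\nabla v|-Ch|v|^2)\ge-C\int h|v|^2$. So for large $R$, independent of $\alpha$,
\[
\|e^\phi(|\nabla w|+|w|)\|\lesssim\||x|e^\phi Pw\| .
\]
Apply this to the components of $u$, cut off on the regions $R\le\varrho\le2R$ and $R'\le\varrho\le2R'$. We absorb the terms in \eqref{eq:Pu} and let $R'\to\infty$, using that $\phi$ is bounded and $u\in H^1$. The result is
\[
\|u\|_{L^2(\varrho\ge3R)}\lesssim e^{\phi(2R)-\phi(3R)}\|u\|_{H^1}.
\]
The right side tends to $0$ as $\alpha\to\infty$, so $u$ has compact support. Solutions of $|\partial_jg^{jk}\partial_ku|\lesssim|u|+|\nabla u|$ with Lipschitz $g$ have the unique continuation property. This follows from the Carleman estimates in \cite[Section 17.2]{Ho85}, applied to each component. Hence $u=0$.
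\end{proof}

\begin{proposition}\label{pro:low}
Let $m$ be slowly varying and $\lambda_1>0$. The hypotheses of Lemma \ref{lem:mourre} hold for $M_\lambda$ with $T=0$, uniformly in $0<\lambda\le\lambda_1$.
\end{proposition}

\begin{proof}
For $M_\lambda$, the function $\omega$ in \eqref{eq:E} becomes $\omega(\cdot/\lambda)$. Hardy's inequality gives
\[
\|\omega(\cdot/\lambda)v\|\lesssim\Big(\sup_{|x|\ge\lambda^{-1/2}}\omega+\lambda^{1/2}\Big)\|v\|_{H^1}.
\]
So $\|E\|\to0$ as $\lambda\to0$, and \eqref{eq:Sprime} proves the claim for small $\lambda$.

For fixed $\lambda$, the operator $E$ is compact by \eqref{eq:E}, and $S$ is injective by Lemma \ref{lem:eig}. Hence $2\Re E\le\frac14+KS^2$ for some $K$. Up to a dilation, which commutes with $A$, the operator $S$ equals $\frac12-(1+M^2/\lambda^2)^{-1}$. This operator and its commutator with $A$ are norm continuous in $\lambda$. So the hypotheses are uniform on compact subsets of $(0,\infty)$.
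\end{proof}

\subsection{High frequencies}

\begin{proposition}\label{pro:high}
Let $m$ be slowly varying and non-trapping. For all large $\lambda$, the hypotheses of Lemma \ref{lem:mourre} hold for $M_\lambda$, uniformly in $\lambda$, with some $T$ of norm $O(\lambda)$.
\end{proposition}

\begin{proof}
1) We construct an escape function as in \cite{GM88}. Let $\Psi_t$ be the Hamilton flow of $a^2$. For large $|x|$, the function $|x|^2$ is strictly convex along this flow, and $\{a^2,x\cdot\xi\}\ge a^2$. So a trajectory which leaves a large ball never returns. By non-trapping and compactness, the trajectories in $\frac14\le a^2\le4$ spend a uniformly bounded time in any given ball.

Choose $\phi\in C_c^\infty(\{\frac14<a^2<4\})$ with $\{a^2,x\cdot\xi\}+\phi\ge\frac12$ on $\Sigma=\{\frac12\le a^2\le2\}$. The function $b_0=-\int_0^\infty\phi\circ\Psi_t\,dt$ is bounded and locally Lipschitz, and $\{a^2,b_0\}=\phi$. We cut off $b_0$ at a large radius in $x$ and mollify. Since the Hamilton field is Lipschitz, we obtain a real $b\in C_c^\infty(\R^6)$ with
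\begin{equation}\label{eq:escape}
\{a^2,x\cdot\xi+b\}\ge\tfrac14\quad\text{on }\Sigma .
\end{equation}

2) Let $\mathcal W$ denote families of Weyl operators $\beta^w(x/\lambda,D)$, $\lambda\ge1$, with $\beta$ bounded in the Schwartz space. If $P,P_1\in\mathcal W$, then $[x_j,P]$, $\lambda[D_j,P]$, $PD_j$, $[A,P]$ and $\lambda[P,P_1]$ also belong to $\mathcal W$. Schur's test gives
\[
\|[h,P]\|\lesssim\|\nabla h\|_{L^\infty},\qquad \|[h,P]-\partial_jh\,[x_j,P]\|\lesssim\|\nabla^2h\|_{L^\infty}.
\]
Take $T=\lambda b^w(x/\lambda,D)$. By these facts and \eqref{eq:Mprime}, the commutators $[M_\lambda,A]$ and $[M_\lambda,T]$ are finite sums of terms $hD_k$ and $hP$, up to errors $O(1/\lambda)$ from $H^1$ to $L^2$. Here $P\in\mathcal W$ and $|h|+\lambda|\nabla h|\lesssim1$. Therefore their commutators with $T$ are uniformly bounded from $H^1$ to $L^2$. By the Jacobi identity, so is $[[M_\lambda,T],A]$. This proves the required bounds on $S'$ and $[S',\tilde A]$.

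3) The medium $m(\cdot/\lambda)$ is $(\lambda,C)$-regular, and we use $\cT=\cT_\lambda$. Fourier expansion of the symbol and \eqref{eq:inter} give $\cT\beta^w(x/\lambda,D)=\beta(x/\lambda,\xi)\cT+O(\lambda^{-1/2})$. With the symbols of $m$ evaluated at $(x/\lambda,\xi)$, the expansion in step 2) thus gives
\[
\|\cT\,i[M_\lambda,\tilde A]-\{\gamma,x\cdot\xi+b\}\cT\|_{H^1\to L^2}\lesssim\lambda^{-1/2}.
\]
We now use \eqref{eq:fc} and $\gamma^2=a^2$ to get
\[
S'+KS^2=\Op\Big(\frac{\{a^2,x\cdot\xi+b\}}{(1+a^2)^2}+K\Big(\frac12-\frac1{1+a^2}\Big)^2\Big)+O_K(\lambda^{-1/2}).
\]
The first summand of the symbol is bounded. By \eqref{eq:escape}, the symbol has a positive lower bound when $K$ is large.
\end{proof}

\subsection{Decay of the local energy}

\begin{proposition}\label{pro:led}
Let $m$ be $\eta$-flat with $\eta$ small, or slowly varying and non-trapping. Then
\begin{equation}\label{eq:led}
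\int_\R\|U(t)f\|_{L^2(B_R)}^2\,dt\lesssim R\|f\|^2,\qquad R\ge1 .
\end{equation}
In the first case the constant depends only on $\Lambda$.
\end{proposition}

\begin{proof}
We have shown \eqref{eq:density} for $M_\lambda$ and the radius $\lambda R$, uniformly in $\lambda>0$. Undoing the scaling, and using that $M$ is injective, we get $\|\one J(M)\one{B_R}\|^2\lesssim R|J|$ for all intervals $J$. This is equivalent to \eqref{eq:led} by Kato's theorem \cite[Theorem XIII.25]{RS78}.
\end{proof}

We also need a minimal velocity bound. The proof follows \cite{HSS99}.

\begin{proposition}\label{pro:minvel}
Let $m$ be $\eta$-flat with $\eta$ small, and let $\varphi\in\mathcal C$. There is $c_1=c_1(\Lambda)>0$ such that
\[
\|\one{B_{c_1t}}U(t)\varphi(M)\one{B_{c_1t}}\|\lesssim t^{-1/2},\qquad t\ge1 .
\]
\end{proposition}

\begin{proof}
Fix $\tilde\varphi\in C_c^\infty((\frac14,4))$ equal to $1$ on $[\frac13,3]$. We repeatedly use the following consequence of Fourier inversion. If an operator has a bounded commutator with $A$, then it commutes with $\kappa(A/t)$ up to $O(1/t)$ whenever $\kappa'\in C_c^\infty$.

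1) Let $f$ be supported in $B_{c_1t}$, with $\|f\|=1$. Put $w=\kappa(A/t)\varphi(M)f$, where $\kappa=0$ on $[-\frac1{30},\frac1{30}]$ and $\kappa=1$ outside $[-\frac1{15},\frac1{15}]$. Let $\chi$ be a cutoff to $B_{2c_1t}$ which equals $1$ on $B_{c_1t}$. Commuting the cutoffs, we find $w=\tilde\varphi(M)\chi w+O(1/t)$. Moreover, $\|A\tilde\varphi(M)\chi\|\le C(1+c_1t)$ with $C=C(\Lambda)$. Hence
\[
\|w\|=\|\one{|A|\ge t/30}w\|\le30C(c_1+1/t)\|w\|+O(1/t).
\]
For small $c_1$ this gives
\begin{equation}\label{eq:Ax}
\|\one{|A|\ge t/15}\,\varphi(M)\one{B_{c_1t}}\|\lesssim1/t .
\end{equation}

2) Take a real $F\in C_c^\infty$ equal to the identity on $[\frac14,4]$, and put $F'_A=i[F(M),A]$. By \eqref{eq:Mprime}, for small $\eta$,
\[
\tilde\varphi(M)F'_A\tilde\varphi(M)=\tilde\varphi(M)M'\tilde\varphi(M)\ge\tfrac15\tilde\varphi(M)^2 .
\]
Now let $\kappa=1$ on $(-\infty,-\frac2{15}]$ and $\kappa=0$ on $[-\frac1{15},\infty)$, with $\kappa'=-\beta^2$ and $\beta\in C_c^\infty$. We evaluate $\kappa$ and $\beta$ at $(A-s/5)/t$. Since $[F'_A,A]$ is bounded, Fourier inversion gives $i[F(M),\kappa]=-t^{-1}\beta F'_A\beta+O(t^{-2})$. For $u(s)=U(s)\varphi(M)f$ we have $\beta u=\tilde\varphi(M)\beta u+O(1/t)$, and therefore
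\[
\frac d{ds}(\kappa u,u)=-t^{-1}\big((F'_A-\tfrac15)\beta u,\beta u\big)+O(t^{-2})\le Ct^{-2}.
\]
Integrating over $[0,t]$ and using \eqref{eq:Ax}, we get $\|\one{A\le t/15}u(t)\|^2\lesssim1/t$. Since $u(t)=\varphi_1(M)u(t)$ for some $\varphi_1\in\mathcal C$, the adjoint of \eqref{eq:Ax} for $\varphi_1$ finishes the proof.
\end{proof}

\section{Dispersive estimates}\label{sec:disp}

We fix the exponents
\[
\theta=\tfrac1{250},\qquad p_0=2/\theta,\qquad \tfrac1{q_0}=\tfrac{1-\theta}2 .
\]
The couple $(p_0,q_0)$ is wave admissible, and $t^{-\theta}$ is the free decay rate from $L^{q_0'}$ to $L^{q_0}$ at unit frequency. We also fix $\varphi\in\mathcal C$ equal to $1$ on $[\frac12,2]$.

\subsection{Products of propagators}

The following proposition is the main step of the paper.

\begin{proposition}\label{pro:product}
There are $L,\tau_*\ge4$ and $\eta_1>0$, depending only on $\Lambda$, with the following property. Let $n\ge1$, $\tau_0\ge\tau_*$ and $L\le\tau_{j+1}/\tau_j\le L^2$ for $0\le j<n$. Let $M_j$ be the operator of a $(\tau_j,\eta_1)$-regular medium, and put $U_j=e^{-i(\tau_{j+1}-\tau_j)M_j}\varphi(M_j)$. Then $U_{n-1}\cdots U_0=P_1+P_2$, where
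\[
\|P_1\|_{L^{q_0'}\to L^{q_0}}\lesssim\tau_n^{-\theta}(\tau_n/\tau_0)^{\theta/8},\qquad \|P_2\|\lesssim\tau_n^{-1/2}.
\]
\end{proposition}

\begin{proof}
We shall choose $L$, then a parameter $K\ge1$, and finally $\eta_1$ and $\tau_*$. In steps 1)--4) we consider a single block and write
\[
\tau=\tau_j,\qquad \tau'=\tau_{j+1},\qquad t=\tau'-\tau,\qquad \cK=\cT_{\tau'}U_j\cT_\tau^* .
\]
The results of Section \ref{sec:wp} apply with $L^2$ in place of $L$. We always assume that $\eta_1$ is small in terms of $L$.

1) Let $\kappa=1/(4C_0)$. A \emph{$\tau$-graph} is a set $\{\xi=\Gamma(x)\}$, where $\Gamma:\R^3\to\R^3$ has Lipschitz constant at most $\kappa/\tau$. For Borel functions on $\R^6$ we define the translation invariant norm
\[
[f]_\tau=\tau^{-3/4}\sup_\Gamma\int|f(x,\Gamma(x))|\,dx,
\]
the supremum being over all $\tau$-graphs. Clearly
\begin{equation}\label{eq:start}
[\cT_\tau u]_\tau\lesssim\|u\|_{L^1}.
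\end{equation}

The preimage under $\Phi_t$ of a $\tau'$-graph $\Gamma'$ is a $\tau$-graph $\Gamma$. Indeed, take two points of $\Gamma'$ with difference $(\delta x',\delta\xi')$. By \eqref{eq:flow}, the difference of their preimages satisfies
\[
|\delta x-\delta x'|\le(C_0\kappa+C_L\eta_1)|\delta x'|\le\tfrac12|\delta x'|,\qquad
|\delta\xi|\le\Big(\frac\kappa L+C_L\eta_1\Big)\frac{|\delta x'|}\tau\le\frac\kappa\tau|\delta x| .
\]
The first inequality also shows that $x'\mapsto x$ is a bijection of $\R^3$.

For any $z=(x,\xi)$, put $\zeta=\xi-\Gamma(x)$ and $\zeta'=\xi_t-\Gamma'(x_t)$. Applying \eqref{eq:flow} to $z$ and $(x,\Gamma(x))$, we get $|\zeta'-\zeta|\le(C_0\kappa+C_L\eta_1)|\zeta|$. Thus
\begin{equation}\label{eq:zeta}
|\zeta|\le2|\zeta'| .
\end{equation}

2) We estimate two integral operators with nonnegative kernels. Let $\cK^\sharp(z',z)$ be the first term on the right of \eqref{eq:kernel}, and let $z'=(x',\Gamma'(x'))$. Since $tC_0\kappa/\tau'\le\frac14$, the map $x'\mapsto y$ is bi-Lipschitz with absolute constants, and
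\[
|\zeta'|\le|\xi'-\xi_t|+\frac\kappa{\tau'}|x'-x_t|\le\tfrac54|\xi'-\xi_t|+\frac{|y|}{\tau'} .
\]
By \eqref{eq:zeta}, $\bra{\sqrt\tau\zeta}\lesssim\bra{\sqrt\tau(\xi'-\xi_t)}\bra{y/\sqrt{\tau'}}$. It follows that
\[
\int\cK^\sharp\big((x',\Gamma'(x')),z\big)\,dx'\lesssim(\tau\tau')^{3/4}\bra{\sqrt\tau\zeta}^{-4}.
\]
Multiply by $|f(z)|$ and integrate, first over the $\tau$-graphs $\xi=\Gamma(x)+\zeta$ and then in $\zeta$. We obtain
\begin{equation}\label{eq:sharpK}
[\cK^\sharp f]_{\tau'}\le C[f]_\tau\qquad\text{with $C$ independent of $L$.}
\end{equation}

Next, let $\mathcal I_K$ have the kernel $\one{|z'-z_t|_\tau\le K}$. For $z'\in\Gamma'$, this kernel vanishes unless $|x'-x_t|\le K\sqrt\tau$ and $|\zeta|\le4K/\sqrt\tau$. The same computation gives
\begin{equation}\label{eq:crude}
[\mathcal I_Kf]_{\tau'}\le CK^6[f]_\tau .
\end{equation}

3) For the last block we need
\begin{equation}\label{eq:end}
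\|\cT_{\tau'}^*\one\Omega(\xi')h\|_{L^\infty}\lesssim_LK^6\tau^{-1}[f]_\tau\qquad\text{whenever }|h|\le\mathcal I_K|f| .
\end{equation}
On the support of the kernel we have $z=\Phi_{-t}(z')+w$ with $|w|_\tau\le C_LK$. These $w$ form a set of measure $O_L(K^6)$. By translation invariance, it suffices to show for all $y\in\R^3$ that
\begin{equation}\label{eq:end2}
\tau'^{-3/4}\int_{\R^3\times\Omega}e^{-|x'-y|^2/(2\tau')}|f(\Phi_{-t}(z'))|\,dz'\lesssim_L\tau^{-1}[f]_\tau .
\end{equation}
Write $\xi'=\lambda\vartheta$ with $\vartheta\in\mathbb S^2$. Split $\mathbb S^2$ into finitely many caps, small in terms of $\Lambda$. For a cap with center $e$, write $x'=x_0+se$ with $x_0\in y+e^\perp$. Fix $x_0$ and $\lambda$, and consider the map $(s,\vartheta)\mapsto(x,\xi)=\Phi_{-t}(z')$.

For each $x'$, the function $\vartheta\mapsto v(x',\lambda\vartheta)=a_\xi(x',\vartheta)$ maps $\mathbb S^2$ diffeomorphically onto an ellipsoid, whose normal at the image of $\vartheta$ is $\vartheta$. Chords in the image of the cap are therefore almost orthogonal to $e$. So \eqref{eq:flow} gives, with constants independent of $L$,
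\[
|\delta x|\gtrsim|\delta s|+t|\delta\vartheta|,\qquad
|\delta\xi|\lesssim\Big(\frac1t+\frac{C_L\eta_1}\tau\Big)|\delta x| .
\]
If $L$ is large, then $|\delta\xi|\le\kappa|\delta x|/\tau$. By Kirszbraun's theorem the image of our map lies in a $\tau$-graph. Hence
\[
\iint|f(\Phi_{-t}(z'))|\,ds\,d\vartheta\lesssim t^{-2}\tau^{3/4}[f]_\tau .
\]
Integration in $\lambda$, and in $x_0$ against the Gaussian, contributes a factor $O(\tau')$. This proves \eqref{eq:end2}.

4) We now decompose $\cK$. Take $\chi\in C_c^\infty(\{|x|+|\xi|<1\})$ with $0\le\chi\le1$ and $\chi(0)=1$. Let $\cK_K$ have the kernel
\[
\chi\Big(\frac{x'-x_t}{K\sqrt\tau},\frac{\sqrt\tau(\xi'-\xi_t)}K\Big)\cK(z',z).
\]
By Fourier inversion, $\cK_K$ is an average, with the weight $\widehat\chi(\zeta)$, of operators $b_\zeta\,\cK\,(\overline{b_\zeta}\circ\Phi_t)$. Here $b_\zeta$ is a unimodular exponential with Lipschitz constant $|\zeta|/K$ for $|\cdot|_\tau$. Proposition \ref{pro:egorov} yields
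\[
\|\cK-\cK_K\|\lesssim_LK^{-1/6}.
\]
Put $\cK^{(0)}=\cK_K$ and $\cK^{(k)}=\cK_{2^kK}-\cK_{2^{k-1}K}$ for $k\ge1$, so that $\cK=\sum_k\cK^{(k)}$. By \eqref{eq:kernel}, \eqref{eq:sharpK} and \eqref{eq:crude}, these pieces have norms at most $\alpha_k$ on $L^2$ and at most $\beta_k$ from $[\cdot]_\tau$ to $[\cdot]_{\tau'}$, where
\begin{align*}
\alpha_0&=1+C_LK^{-1/6},&\beta_0&=C_1+C_L(\eta_1+\tau_*^{-1/2})K^6,\\
\alpha_k&=C_L(2^kK)^{-1/6},&\beta_k&=C(2^kK)^6\qquad(k\ge1).
\end{align*}
The constant $C_1\ge1$ depends only on $\Lambda$.

5) Put $C_2=2C_1+3$. Fix $L\ge C_2^{8/\theta}$, large enough for step 3). Since $6\theta<(1-\theta)/6$, we can fix $K$ so that $\alpha_0\le2$ and $\sum_{k\ge1}\alpha_k^{1-\theta}\beta_k^\theta\le1$. Finally, choose $\eta_1$ and $\tau_*$ so that $\beta_0\le C_1+1$. Then
\[
\sum_{k\ge0}\alpha_k^{1-\theta}\beta_k^\theta\le C_2 .
\]

Define $P_1=\cT_{\tau_n}^*\one\Omega\cT_{\tau_n}U_{n-1}\cdots U_0$. The bound for $P_2$ follows from \eqref{eq:fc} with $\tau=\tau_n$, since $\varphi(\gamma)=0$ for $\xi\notin\Omega$. As $\cT^*\cT=I$, we have
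\[
P_1=\sum_{k_0,\dots,k_{n-1}}\cT_{\tau_n}^*\one\Omega\,\cK_{n-1}^{(k_{n-1})}\cdots\cK_0^{(k_0)}\,\cT_{\tau_0}.
\]
Each summand has norm at most $\prod_j\alpha_{k_j}$ on $L^2$. By \eqref{eq:start} and \eqref{eq:end}, its norm from $L^1$ to $L^\infty$ is at most $C_{L,K}\tau_n^{-1}\prod_j\beta_{k_j}$. We apply the Riesz--Thorin theorem to each summand and then sum. This gives $\|P_1\|_{L^{q_0'}\to L^{q_0}}\lesssim\tau_n^{-\theta}C_2^n$. To conclude, note that $C_2^n\le L^{n\theta/8}\le(\tau_n/\tau_0)^{\theta/8}$.
\end{proof}

\subsection{Outgoing waves}

In the rest of this section the medium is $\eta$-flat, with $\eta$ small in terms of $\Lambda$. Let $\chi$ and $\psi$ be real smooth functions, compactly supported in $\{\frac12\le|x|\le2\}$ and in $\Omega$, respectively. For $R\ge1$ put
\[
\Pi_R=\psi(D)\chi(x/R).
\]
We call $\Pi_R$ \emph{outgoing} if $x\cdot\xi\ge-c_0$ on the support of $\chi(x)\psi(\xi)$, and \emph{incoming} if $x\cdot\xi\le c_0$ there. The constant $c_0=c_0(\Lambda)>0$ is fixed in the next proof. Such splittings are standard, see e.g.\ \cite{MT12,HZ16}.

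\begin{lemma}\label{lem:out}
There are $c,c_2>0$, depending only on $\Lambda$, such that for outgoing $\Pi_R$ and $\varphi_0\in\mathcal C$
\[
\|\one{B_{c(R+t)}}U(t)\varphi_0(M)\Pi_R^*\|\lesssim R^{-1/12},\qquad t\ge-c_2R .
\]
\end{lemma}

\begin{proof}
For $t\ge2R/c_1$ this follows from Proposition \ref{pro:minvel} if $c$ is small. So let $t\le2R/c_1$.

In any medium which is sufficiently flat, trajectories with $\xi\in\Omega$ satisfy $|\dot x_t|+|\xi_t|\lesssim1$ and
\[
\tfrac d{dt}(x_t\cdot\xi_t)=a-x_t\cdot a_x\gtrsim1 .
\]
Suppose that the trajectory starts in the support of $\chi(x/R)\psi(\xi)$. The bound on the speed gives $|x_t|\ge R/4$ for $|t|\le c_2R$, with some $c_2\le\frac12$. If $c_0$ is small, then $x_t\cdot\xi_t\gtrsim R$ for $t\ge c_2R$. Altogether $|x_t|\ge8c_3R$ for $t\ge-c_2R$, with $0<c_3\le\frac1{32}$.

Let $\rho=c_3R$ and $w(t)=e^{-itM^\rho}\varphi_0(M^\rho)\Pi_R^*f$, with $\|f\|=1$. The medium $m^\rho$ is $C\eta$-flat and $(R,C\eta)$-regular. We apply Proposition \ref{pro:egorov} with $\tau=\tau'=R$ and a cutoff $b(x)$ which is supported in $B_{4\rho}$ and equals $1$ on $B_{2\rho}$. Then $\ell\lesssim R^{-1/2}$, and $b\circ\Phi_t$ vanishes on the support of $\chi(x/R)\psi(\xi)$. Together with \eqref{eq:inter}, this gives $\|w(t)\|_{L^2(B_{2\rho})}\lesssim R^{-1/12}$.

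Take a cutoff $\chi_1$ vanishing on $B_\rho$ and equal to $1$ outside $B_{2\rho}$. By \eqref{eq:flat} and Duhamel's formula,
\[
U(t)\varphi_0(M)\Pi_R^*f=\chi_1w(t)+O(R^{-1/12}).
\]
It remains to choose $c$ with $c(1+2/c_1)\le c_3$.
\end{proof}

\begin{proposition}\label{pro:disp}
Let $\Pi_R$ be outgoing, and let $\varphi_0\in\mathcal C$ be supported in $[\frac12,2]$. If $R'/R$ is large enough, then
\begin{equation}\label{eq:disp}
\sup_{t\in\R}\|\Pi_{R'}U(t)\varphi_0(M)\Pi_R^*\|_{L^{q_0'}\to L^{q_0}}\lesssim R'^{-\theta}(R'/R)^{\theta/4}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $c\le c_1$. By Bernstein's inequality, $\Pi_R$ is bounded from $L^{q_0}+L^2$ to $L^{q_0}$, and $\Pi_R^*$ from $L^{q_0'}$ to $L^2$.

1) Let $u$ solve $\partial_\tau u+iMu=0$, with spectral support in $[\frac12,2]$. Take $\tau_0\ge\tau_*$ and $t\ge L\tau_0$, and put
\[
\beta=\sup_{\tau_0\le\tau\le t}\|u(\tau)\|_{L^2(B_{c\tau})}.
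\]
We claim that
\begin{equation}\label{eq:core}
\|u(t)\|_{L^{q_0}+L^2}\lesssim t^{-\theta}(t/\tau_0)^{\theta/8}\|u(\tau_0)\|_{L^{q_0'}}+(\beta+\tau_0^{-1/2}\|u(\tau_0)\|)\log t .
\end{equation}
Choose $\tau_0<\dots<\tau_n=t$ with ratios in $[L,L^2]$. Let $M_j=M^{c\tau_j/2}$, whose medium is $(\tau_j,\eta_1)$-regular if $\eta$ is small. Let $\chi_j$ vanish on $B_{c\tau_j/2}$ and equal $1$ outside $B_{c\tau_j}$. On $[\tau_j,\tau_{j+1}]$, the function $\chi_ju$ is within $\beta$ of $u$. By \eqref{eq:flat}, it solves the equation for $M_j$ up to an error $O(\beta/\tau_j)$, and $\varphi(M_j)\chi_ju=\chi_ju+O(\|u\|/\tau_j)$. Hence
\[
\|u(\tau_{j+1})-U_ju(\tau_j)\|\lesssim\beta+\|u(\tau_0)\|/\tau_j .
\]
The $U_j$ are contractions and $n\lesssim\log t$. So \eqref{eq:core} follows from Proposition \ref{pro:product}.

2) The operator $\Pi_R^*$ maps $L^1$ to the space of functions whose $L^2$ norms on unit cubes are summable. By finite speed of propagation, $U(s)$ maps this space to $L^1$ with norm $O(\bra s^{3/2})$. Fourier inversion for $\varphi_0$ and interpolation with $L^2$ give
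\begin{equation}\label{eq:Lq}
\|U(s)\varphi_0(M)\Pi_R^*\|_{L^{q_0'}\to L^{q_0'}}\lesssim\bra s^{3\theta/2}.
\end{equation}

3) Let $t\ge c_2R'$, so that $t$ and $t/R$ are large. Let $\|f\|_{L^{q_0'}}=1$. We show that
\begin{equation}\label{eq:disp2}
\|U(t)\varphi_0(M)\Pi_R^*f\|_{L^{q_0}+L^2}\lesssim t^{-\theta}(t/R)^{\theta/4},
\end{equation}
which gives \eqref{eq:disp} for these $t$.

If $R\ge t^{1/20}$, we apply \eqref{eq:core} to $u(\tau)=U(\tau-R)\varphi_0(M)\Pi_R^*f$ on $[R,R+t]$. Lemma \ref{lem:out} gives $\beta\lesssim R^{-1/12}\le t^{-1/240}$. Since $t^{-1/240}\log t\lesssim t^{-\theta}$, we obtain \eqref{eq:disp2} from \eqref{eq:Lq} with $s=0$.

If $R<t^{1/20}$, we take $u(\tau)=U(\tau)\varphi_0(M)\Pi_R^*f$ and $\tau_0=2t^{1/20}/c_1$. Proposition \ref{pro:minvel} gives $\beta\lesssim t^{-1/40}$. By \eqref{eq:Lq}, the right side of \eqref{eq:core} is $O(t^{-\theta+\theta/8+3\theta/40})=O(t^{-\theta+\theta/5})$. This suffices, because $(t/R)^{1/4}\ge t^{19/80}\ge t^{1/5}$.

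4) Let $t\le c_2R'$. The adjoint of the operator in \eqref{eq:disp} is $\Pi_RU(-t)\varphi_0(M)\Pi_{R'}^*$, and $2R\le c(R'-t)$. We write $\Pi_{R'}^*=\Pi_{R'}^*\tilde\psi(D)$ with $\tilde\psi\in C_c^\infty$. Lemma \ref{lem:out} and Bernstein's inequality then give the stronger bound $O(R'^{-1/12})$.
\end{proof}

\section{Strichartz estimates}\label{sec:stri}

We use the following local result of Tataru \cite[Theorem 1.1]{Ta02}; see also \cite{Sm98}. If $g\in W^{2,\infty}$ is uniformly positive and $(p,q)$ is wave admissible, then on the time interval $[0,1]$
\begin{equation}\label{eq:tataru}
\|w\|_{L^p\dot H_q^{1-2/p}}\lesssim\|D_{t,x}w\|_{L^\infty L^2}+\|(\partial_t^2-\partial_jg^{jk}\partial_k)w\|_{L^1L^2}.
\end{equation}
The constant depends only on $p$ and on the bounds for $g$ and $g^{-1}$.

\begin{lemma}\label{lem:local}
Let $\chi\in C_c^\infty(\R^3)$, and let $u$ solve $\partial_tu+iMu=0$ near $[-1,1]\times\operatorname{supp}\chi$. Then
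\[
\|\chi u\|_{L^p([0,1];\dot H_q^{-2/p})}\lesssim\|u\|_{L^2([-1,1]\times\operatorname{supp}\chi)}.
\]
The constant depends only on $\chi$, $p$, $\Lambda$, $\sup\omega$ and $\|m\|_{W^{2,\infty}}$.
\end{lemma}

\begin{proof}
By \eqref{eq:M2}, we can apply \eqref{eq:tataru} to the components of $w=U(t)(M+i)^{-1}f$. We have $U(t)f=Mw+iw$ and $H^1\subset\dot H^{1/p}\subset\dot H_q^{-2/p}$. So \eqref{eq:Mbdd} gives $\|U(t)f\|_{L^p([0,1];\dot H_q^{-2/p})}\lesssim\|f\|$. Now multiply $\chi u$ by a time cutoff vanishing near $t=-1$, and use Duhamel's formula.
\end{proof}

\begin{proposition}\label{pro:flatstr}
There is $\eta_0=\eta_0(\Lambda)>0$ such that, for all $\eta_0$-flat media and wave admissible $(p,q)$,
\begin{equation}\label{eq:str0}
\|U(t)f\|_{L^p\dot H_q^{-2/p}}\lesssim\|f\| .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $p<\infty$. In steps 1)--3), let $u=U(t)\varphi_0(M)f$, where $\|f\|=1$ and $\varphi_0\in\mathcal C$ is supported in $[\frac12,2]$. Interpolating \eqref{eq:led} with the conservation of the $L^2$ norm gives
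\begin{equation}\label{eq:ledp}
\|u\|_{L^pL^2(B_R)}\lesssim R^{1/p},\qquad R\ge1 .
\end{equation}
Fix a dyadic partition of unity $1=\chi_*+\sum_{R\ge1}\chi_R$, where $\chi_*$ is supported in $B_1$, and $\chi_R=\chi_1(\cdot/R)$ in $\{R/2\le|x|\le2R\}$.

1) Let $\Pi_R$ be outgoing, and define $T_Rf=\Pi_RU(t)\varphi_0(M)f$. Partition $\R$ into intervals $I$ of length $R$. Let $X_R(k,p)$ be the space normed by the $\ell^k$ norm of the sequence $\|F\|_{L^p(I;L^q)}$, where $(p,q)$ is wave admissible. We apply Lemma \ref{lem:local} to the medium $m^{R/4}(R\,\cdot)$, whose bounds are uniform in $R$. After undoing the scaling, we get
\[
\|\Pi_Ru\|_{L^p(I;L^q)}\lesssim R^{-1/2}\|u\|_{L^2(3I\times B_{2R})}.
\]
By \eqref{eq:led}, the operators $T_R:L^2\to X_R(2,p_1)$ are uniformly bounded for every $p_1>2$. Hence so are
\begin{equation}\label{eq:TT1}
T_{R'}T_R^*:X_R(2,p_1')\to X_{R'}(2,p_1).
\end{equation}
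Here $X_R(k',p')$ denotes the space with all three exponents dual to those of $X_R(k,p)$.

For large $R'/R$ we apply Proposition \ref{pro:disp} with $\varphi_0^2$. H\"older's inequality in time gives
\begin{equation}\label{eq:TT2}
\|T_{R'}T_R^*\|_{X_R(1,p_0')\to X_{R'}(\infty,p_0)}\lesssim(RR')^{\theta/2}R'^{-\theta}(R'/R)^{\theta/4}=(R/R')^{\theta/4}.
\end{equation}
Choose $\vartheta>0$ so small that $k=2/(1-\vartheta)\le p$, and that $\frac1p=\frac{1-\vartheta}{p_1}+\frac\vartheta{p_0}$ for some $p_1\in(2,\infty)$. Then $X_R(k,p)\subset L^pL^q$. Interpolating \eqref{eq:TT1} and \eqref{eq:TT2}, and taking adjoints when $R>R'$, we obtain
\[
\|T_{R'}T_R^*\|_{L^{p'}L^{q'}\to L^pL^q}\lesssim\min\{R/R',R'/R\}^{\vartheta\theta/4}
\]
for all $R,R'\ge1$. Schur's test gives $\|\sum_RT_R^*F_R\|^2\lesssim\sum_R\|F_R\|_{L^{p'}L^{q'}}^2$. By duality,
\begin{equation}\label{eq:square}
\sum_R\|\Pi_Ru\|_{L^pL^q}^2\lesssim1 .
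\end{equation}
The map $u\mapsto\mathcal P\bar u$ reverses time and the sign of $\xi$. So \eqref{eq:square} also holds for incoming $\Pi_R$.

2) By partitions of unity in $x/R$ and $\xi$, the operator $\psi_0(D)\chi_R$ is a finite sum of outgoing and incoming operators. Thus \eqref{eq:square} holds for $\psi_0(D)\chi_Ru$. The part of this function outside $\{R/4\le|x|\le4R\}$ has $L^pL^q$ norm $O(R^{-1/2})$, by \eqref{eq:ledp} and the rapid decay of the kernel of $\psi_0(D)$. The remaining parts have bounded overlap, and $p,q\ge2$. The term with $\chi_*$ is controlled by \eqref{eq:ledp}. We conclude that
\begin{equation}\label{eq:mid}
\|\psi_0(D)u\|_{L^pL^q}\lesssim1 .
\end{equation}

3) For the other frequencies we claim that
\begin{equation}\label{eq:rem}
\|(1-\psi_0(D))\varphi(M)\chi_R\|_{L^2\to H^1}\lesssim R^{-1/2}.
\end{equation}
Apply \eqref{eq:flat} with $\rho=R/2$ to $\varphi(\lambda)$ and to $\lambda\varphi(\lambda)$. This shows that $\varphi(M)\chi_R-\chi_R\varphi(M^\rho)$ is $O(1/R)$ from $L^2$ to $H^1$. The commutator $[\psi_0(D),\chi_R]$ is $O(1/R)$ on $H^1$. Finally, $(1-\psi_0(\xi))\varphi(\gamma)=0$. So \eqref{eq:inter} and \eqref{eq:fc}, with $\tau=R$, show that $(1-\psi_0(D))\varphi(M^\rho)$ is $O(R^{-1/2})$ from $L^2$ to $H^1$. This proves \eqref{eq:rem}.

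Since $u=\varphi(M)\chi_*u+\sum_R\varphi(M)\chi_Ru$ and $p>2$, estimates \eqref{eq:ledp} and \eqref{eq:rem} give
\[
\|(1-\psi_0(D))u\|_{L^pH^1}\lesssim\sum_RR^{\frac1p-\frac12}\lesssim1 .
\]
Let $\Delta_\nu$ be the Littlewood--Paley projections at dyadic frequencies $\nu$. By \eqref{eq:mid} and Bernstein's inequality,
\[
\|\Delta_\nu u\|_{L^pL^q}\lesssim\nu^{3/p}\bra\nu^{-1}\lesssim\nu^{2/p}\min\{\nu,1/\nu\}^{1/p}.
\]

4) The class of $\eta_0$-flat media is invariant under rescaling, and $\mathcal P$ exchanges the signs of the spectrum. Hence, for general $f$ and dyadic $\lambda$,
\[
\nu^{-2/p}\|\Delta_\nu U(t)\varphi_0(\pm M/\lambda)f\|_{L^pL^q}\lesssim\min\{\nu/\lambda,\lambda/\nu\}^{1/p}\|\one{[\lambda/2,2\lambda]}(|M|)f\| .
\]
As $M$ is injective, we can choose $\varphi_0$ with $\sum_{\lambda,\pm}\varphi_0(\pm M/\lambda)=I$. The Littlewood--Paley inequality and Young's inequality for sequences now give \eqref{eq:str0}.
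\end{proof}

To pass to large perturbations we use the gluing argument of \cite{SS00,Bu03}. We recall the Christ--Kiselev lemma \cite{CK01}: if an integral operator in time is bounded from $L^{k}(\R;X)$ to $L^p(\R;Y)$ with $k<p$, then so is its retarded part.

\begin{theorem}\label{the:M}
Let $m$ be slowly varying and non-trapping. Let $(p,q)$ and $(r,s)$ be wave admissible and $|\sigma|\le1$. Then the solutions of $\partial_tu+iMu=F$ satisfy
\begin{equation}\label{eq:strM}
\|u\|_{L^p\dot H_q^{\sigma-2/p}}\lesssim\|u(0)\|_{\dot H^\sigma}+\|F\|_{L^{r'}\dot H_{s'}^{\sigma+2/r}},
\end{equation}
and the solutions of $\partial_t^2w+M^2w=F$ satisfy
\begin{equation}\label{eq:strM2}
\|D_{t,x}w\|_{L^p\dot H_q^{-2/p}}\lesssim\|D_{t,x}w(0)\|+\|F\|_{L^{r'}\dot H_{s'}^{2/r}} .
\end{equation}
\end{theorem}

\begin{proof}
1) Let $u=U(t)f$ and $\sigma=0$. Fix $\rho$ so large that Propositions \ref{pro:led} and \ref{pro:flatstr} apply to $m^\rho$. Take $\chi\in C_c^\infty$ equal to $1$ on $B_\rho$. We apply Lemma \ref{lem:local} on unit time intervals and sum, using $p>2$ and \eqref{eq:led}. This gives the required bound for $\chi u$.

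The function $(1-\chi)u$ solves the equation for $M^\rho$ with the source $-\gamma^k(\partial_k\chi)u$. The source has compact support in $x$, and its $L^2L^2$ norm is $O(\|f\|)$ by \eqref{eq:led}. We combine the dual of \eqref{eq:led} for $M^\rho$ with Proposition \ref{pro:flatstr} and the Christ--Kiselev lemma. This bounds $(1-\chi)u$ and proves \eqref{eq:str0} for $m$.

2) For $\sigma=1$, apply \eqref{eq:str0} to $Mf$ and use \eqref{eq:riesz}. For $\sigma=-1$, write $f=Mh$ with $\|h\|\eqsim\|f\|_{\dot H^{-1}}$, apply \eqref{eq:str0} to $h$, and use \eqref{eq:Mbdd}. Interpolation gives \eqref{eq:strM} for $F=0$ and all $|\sigma|\le1$.

The dual of this estimate for $-\sigma$ and $(r,s)$ bounds $\int U(-t)F(t)\,dt$ in $\dot H^\sigma$. Since $r'<2<p$, the Christ--Kiselev lemma gives \eqref{eq:strM} in general.

3) The functions $w_\pm=\partial_tw\mp iMw$ solve $(\partial_t\pm iM)w_\pm=F$. So \eqref{eq:strM} with $\sigma=0$ bounds $\partial_tw$ and $Mw$. Then \eqref{eq:riesz} bounds $\nabla w$.
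\end{proof}

\begin{remark}\label{rem:scalar}
Every uniformly positive metric $g\in W^{2,\infty}$ with $|x|^2|\nabla^2g|\to0$ is the optical metric of the slowly varying medium $\varsigma=1$, $\sn=\sqrt{\det g}\,g^{-1}$. On the first component, $W^{-1/2}M^2W^{1/2}$ acts as $-\Delta_g$. If $g$ is non-trapping, then \eqref{eq:strM2} therefore also holds for the scalar equation $\partial_t^2w-\Delta_gw=F$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{the:main}]
By Lemma \ref{lem:mult}, multiplication by $W^{\pm1/2}$, $\epsilon^{\pm1}$ and $\mu^{\pm1}$ is bounded on all the spaces involved. Thus \eqref{eq:main} follows from \eqref{eq:embed} and \eqref{eq:strM}, and we can pass freely between $\bD$ and $\bE$, and between $\bB$ and $\bH$.

We have $W^{-1/2}M^2W^{1/2}=dd^*+d^*d$. By the divergence conditions, the functions $W^{1/2}(0,\bE,0,0)$ and $W^{1/2}(0,0,\bB,0)$ solve $\partial_t^2w+M^2w=F$ with
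\[
F=-W^{1/2}(0,\epsilon^{-1}\bJ_t,0,0),\qquad\text{respectively}\qquad F=W^{1/2}(0,0,\nabla\times(\epsilon^{-1}\bJ),0).
\]
Their initial time derivatives are given by \eqref{eq:maxw}. So \eqref{eq:strM2} yields \eqref{eq:mainD} and \eqref{eq:mainB}.
\end{proof}

For the counterexample we build a self-similar waveguide along a half line. It carries a Gaussian beam which saturates the Strichartz norm on every dyadic time interval. Waveguides of a related kind were used in \cite{SS94,ST02} to disprove local estimates for rough coefficients.

\begin{proof}[Proof of Theorem \ref{the:sharp}]
Write $x=(x_1,x')$. Let $k\ge0$ be smooth, with $k=0$ for $x_1\le\frac12$ and $k=1/(2x_1^2)$ for $x_1\ge1$. Let $\chi\ge0$ be a cutoff on $\R^2$ equal to $1$ near $0$. For small $\delta_1>0$, put $\mu=1$ and
\[
\epsilon^{-1}=1+k(x_1)|x'|^2\chi(e^{x_1}x'/\delta_1).
\]
Then $|\epsilon-1|+|\nabla\epsilon|\lesssim\delta_1e^{-|x|}$ and $|\nabla^2\epsilon|\lesssim\bra x^{-2}$. The medium is non-trapping, because along rays
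\[
\tfrac d{dt}(x\cdot\xi)=a\big(1+\tfrac12x\cdot\nabla\log\epsilon\big)\ge a/2 .
\]

1) Fix $T>2$ and consider $2\le t\le T$. Let $\zeta=(1+i)/2$, so that $\zeta^2-\zeta+\frac12=0$, and put
\[
\Theta=x_1-t+\frac{\zeta|x'|^2}{2x_1}.
\]
Near the axis, for $1\le x_1\le T+1$, we compute
\begin{equation}\label{eq:eik}
\epsilon^{-1}\nabla\Theta\cdot\nabla\Theta=1+O(|x'|^4),\qquad
2\nabla\Theta\cdot\nabla x_1^{-\zeta}+x_1^{-\zeta}\Delta\Theta=O(|x'|^2).
\end{equation}
Let $F(y)=\int e^{i\nu y}f(\nu)\,d\nu$ with $0\ne f\in C_c^\infty((1,2))$. This function and its derivatives decay rapidly in $\Im y\ge0$. For large $\lambda$, set
\[
Z=\lambda^{-1}\chi_T\,x_1^{-\zeta}F(\lambda\Theta)e_2,\qquad
\tilde\bD=\nabla\times\nabla\times Z,\qquad \tilde\bB=\nabla\times Z_t .
\]
Here $\chi_T$ is a cutoff to a small neighbourhood of $(x_1-t,x')=0$, which depends only on $T$. Both fields are divergence free. They satisfy $\tilde\bD_t=\nabla\times\tilde\bB$ and
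\[
\tilde\bB_t+\nabla\times(\epsilon^{-1}\tilde\bD)=\nabla\times(Z_{tt}-\epsilon^{-1}\Delta Z)+\nabla\epsilon^{-1}\times\nabla(\nabla\cdot Z).
\]
The function $F(\lambda\Theta)$ decays rapidly in the variables $y_1=\lambda(x_1-t)$ and $y'=\sqrt{\lambda/t}\,x'$, in which $dx=t\lambda^{-2}dy$. By \eqref{eq:eik} and $\nabla\epsilon=O(|x'|)$, the right side above is $O_T(\lambda^{-1/2})$ in $L^2$.

Let $(\bD,\bB)$ be the exact solution with $\bJ=0$ and the same data at $t=2$. The energy estimate gives $\|\bB(t)-\tilde\bB(t)\|=O_T(\lambda^{-1/2})$.

2) From now on $\lambda$ is large in terms of $T$, and the constants do not depend on $T$. To leading order,
\[
\tilde\bB=-\lambda t^{-\zeta}F''(y_1+\zeta|y'|^2/2)\,e_3 .
\]
Hence $\|\tilde\bB(t)\|\eqsim1$. Moreover, for $1<r<\infty$,
\[
\|(\tilde\bD,\tilde\bB)(t)\|_{\dot H^\beta_r}\lesssim\lambda^\beta(t/\lambda^2)^{\frac1r-\frac12},\qquad -1\le\beta\le2 .
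\]
This is a direct computation for $\beta=0,1,2$. For $\beta=-1$ we use that both fields are curls, and the other cases follow by interpolation. Taking $r=q'$ and $\beta=\frac2p-\sigma$, we get
\[
1\lesssim|(\bB(t),\tilde\bB(t))|\lesssim\|\bB(t)\|_{\dot H_q^{\sigma-2/p}}\,\lambda^{-\sigma}t^{1/p}.
\]
Therefore
\[
\|\bB\|_{L^p([2,T];\dot H_q^{\sigma-2/p})}\gtrsim\lambda^\sigma\big(\log(T/2)\big)^{1/p},
\]
while the data at $t=2$ have $\dot H^\sigma$ norm $O(\lambda^\sigma)$. Since $T$ is arbitrary, \eqref{eq:main} fails. Taking real or imaginary parts gives real solutions with the same property.
\end{proof}

\end{document}
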